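# Ehresmann connections in tangent categories: a short proof of the equivalence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruttwell and Lanfranchi proved that six descriptions of an Ehresmann connection in a tangent category are equivalent. Four of them require a certain square to be a pullback or a pushout. We show that all four universal objects are the same Whitney sum, which does not depend on the connection. Each of the four requirements therefore says that a comparison map is invertible, and the theorem follows by taking inverses. The argument also shows that the splitting hypotheses in the theorem are redundant. Negatives are not assumed.

## 1. Previous work and what is new

Cockett and Cruttwell [CC17] defined linear connections on differential bundles. Lucyshyn-Wright [LW] characterized them by biproduct decompositions and by a limit condition on the vertical part. The use of Whitney sums to study these connections is his idea. Lemay and Vooys [LV] studied the sequence $V\to TE\to F$ attached to a map $q:E\to M$.

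Cruttwell and Lanfranchi [CL] defined an Ehresmann connection as a splitting of that sequence. Their main equivalence theorem [CL, Theorem 3.47, at the end of §3.6] identifies such connections with connection forms, with full vertical and full horizontal connections, and with split abstract vertical and split abstract horizontal connections.

Theirs is the only proof I know. It has the following parts.

- Connections are matched with their forms (3.4, 3.11, 3.18).
- The missing half of each kind of full connection is constructed, and its axioms are checked one at a time (3.28, 3.30).
- The two converse universal properties are verified by hand. Preservation by $T^n$ is proved by an induction using canonical flips and a tangent structure on the category of connections (3.32).
- For abstract connections, $V$ and $F$ are reconstructed from splittings of idempotents, using lemmas on split pullbacks and pushouts (3.37–3.39, 3.44–3.46).

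The new step here is Proposition 3(b, c), which computes all four universal objects by pasting squares. It replaces the constructions, verifications, induction and reconstructions in the last three items. The missing half of a connection is simply a component of an inverse map. No result of [CL] is used.

The conclusion is also stronger.

- The word "split" can be deleted from both abstract conditions.
- A full horizontal connection forces $q$ to be a submersion, so this need not be assumed (compare [CL, Remark 3.31]).
- Ordinary pullbacks suffice in the two vertical conditions.

## 2. Definitions and statement

We use the conventions of [CL]. Composition is diagrammatic: $gh$ means $g$ followed by $h$. Fix a tangent category $\mathbb X$ with tangent functor $T$, projection $p$, zero $z$ and vertical lift $\ell$.

A *tangent pullback* is a pullback preserved by every $T^n$. A map $q$ is *tangent display* if every $T^nq$ has tangent pullbacks along all maps. As in [CL, Convention 2.12 and Remark 2.23], projections of differential bundles are assumed to be tangent display.

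Fix a tangent display map $q:E\to M$. Let $\mathcal D$ be the category of differential bundles over $E$. Its morphisms are the *linear* maps, meaning the maps $g:A\to B$ over $E$ that preserve lifts: $g\lambda_B=\lambda_A\,Tg$. We use two standard facts.

- Linear maps preserve zeros and sums, and fibrewise addition enriches $\mathcal D$ in commutative monoids. The trivial bundle is a zero object $0$ [CC18, Proposition 2.16; LW, 4.1].
- Tangent display maps are closed under pullback and composition [CL25, Theorem 2.11].

The **vertical bundle** $V$ is the pullback of $Tq$ along $z_M$. It has a leg $\iota:V\to TE$ and bundle projection $v=\iota p_E$, and its leg to $M$ is $vq$. Its lift is defined by $\lambda_V\,T\iota=\iota\ell_E$, so $\iota$ is linear.

The **Finsler bundle** $F$ is the pullback of $p_M$ along $q$, with legs $f:F\to E$ and $\tau:F\to TM$. Its zero section is $\langle 1,qz_M\rangle$. Its lift is defined by $\lambda_F\,Tf=fz_E$ and $\lambda_F\,T\tau=\tau\ell_M$.

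Put $\pi=\langle p_E,Tq\rangle:TE\to F$. The map $q$ is a **submersion** if $\pi$ is a cokernel of $\iota$ in $\mathcal D$.

The theorem concerns the following four squares.

$$
\mathrm{FV}(R):\quad
\begin{array}{ccc}
TE&\xrightarrow{\ R\ }&V\\
{\scriptstyle Tq}\downarrow&&\downarrow{\scriptstyle vq}\\
TM&\xrightarrow{\ p_M\ }&M
\end{array}
\qquad\qquad
\mathrm{AV}(\phi):\quad
\begin{array}{ccc}
TE&\xrightarrow{\ \phi\ }&TE\\
{\scriptstyle Tq}\downarrow&&\downarrow{\scriptstyle Tq}\\
TM&\xrightarrow{p_Mz_M}&TM
\end{array}
$$

$$
\mathrm{FH}(H):\quad
\begin{array}{ccc}
0&\longrightarrow&V\\
\downarrow&&\downarrow{\scriptstyle \iota}\\
F&\xrightarrow{\ H\ }&TE
\end{array}
\qquad\qquad
\mathrm{AH}(\psi):\quad
\begin{array}{ccc}
V&\xrightarrow{\ 0\ }&V\\
{\scriptstyle \iota}\downarrow&&\downarrow{\scriptstyle \iota}\\
TE&\xrightarrow{\ \psi\ }&TE
\end{array}
$$

Here are the six notions of [CL]. The maps $R:TE\to V$, $H:F\to TE$ and $\phi,\psi:TE\to TE$ are all required to be linear.

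1. An **Ehresmann connection** is a pair $(R,H)$ with
$$\iota R=1,\qquad H\pi=1,\qquad HR=0,\qquad R\iota+\pi H=1.$$
2. A **connection form** is a pair $(\phi,\psi)$ with
$$\iota\phi=\iota,\quad \phi\,Tq=p_Eqz_M,\quad \psi\pi=\pi,\quad \iota\psi=0,\quad \psi\phi=0,\quad \phi+\psi=1.$$
3. A **full vertical connection** is a map $R$ such that $\iota R=1$ and $\mathrm{FV}(R)$ is a tangent pullback in $\mathbb X$.
4. A **full horizontal connection** is a map $H$ such that $H\pi=1$ and $\mathrm{FH}(H)$ is a pushout in $\mathcal D$.
5. An **abstract vertical connection** is an idempotent $\phi$ such that $\mathrm{AV}(\phi)$ is a tangent pullback in $\mathbb X$.
6. An **abstract horizontal connection** is an idempotent $\psi$ such that $\mathrm{AH}(\psi)$ is a pushout in $\mathcal D$.

An abstract connection is *split* if it splits as an idempotent in $\mathcal D$.

**Theorem 1.** *Let $q$ be a tangent display map.*

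**(a)** *If $q$ has an Ehresmann connection, then $q$ is a submersion.*

**(b)** *Sending $(R,H)$ to $R$, to $H$, or to $R\iota$ gives a bijection from the Ehresmann connections onto, respectively, the full vertical, the full horizontal, or the abstract vertical connections.*

**(c)** *If $q$ is a submersion, sending $(R,H)$ to $\pi H$ or to $(R\iota,\pi H)$ gives a bijection from the Ehresmann connections onto, respectively, the abstract horizontal connections or the connection forms.*

*All the abstract connections in (b) and (c) are split.*

## 3. Elementary facts about the bundles

The next lemma is standard and does not involve connections. We include its proof for completeness. Part (iv) is the usual Whitney sum [LW, 4.4], whose existence [CL, §2.4] also takes as known.

**Lemma 2.**

(i) *The map $\pi$ is linear, and $\iota\pi=0$.*

(ii) *The map $\iota$ is monic in $\mathbb X$. Every linear $\phi$ with $\phi\,Tq=p_Eqz_M$ equals $R\iota$ for a linear $R$.*

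(iii) *A linear map that is invertible in $\mathbb X$ is invertible in $\mathcal D$.*

(iv) *The tangent pullback $W=V\times_EF$ is a biproduct of $V$ and $F$ in $\mathcal D$.*

*Proof.* (i) Both $\pi\lambda_F$ and $\ell_E\,T\pi$ have components $p_Ez_E=\ell_E\,Tp_E$ and $Tq\,\ell_M=\ell_E\,T^2q$ in the pullback $TF$. Also $\iota\pi=\langle v,vqz_M\rangle$, which is the zero map.

(ii) The maps $\iota$ and $T\iota$ are monic, being pullbacks of the split monomorphisms $z_M$ and $Tz_M$. The pullback defining $V$ gives $R$ with $R\iota=\phi$. Then $Rv=\phi p_E=p_E$, and
$$R\lambda_V\,T\iota=\phi\ell_E=\ell_E\,T\phi=\ell_E\,TR\,T\iota.$$
Cancel $T\iota$.

(iii) The equation $g\lambda_B=\lambda_A\,Tg$ gives $g^{-1}\lambda_A=\lambda_B\,T(g^{-1})$.

(iv) The map $W\to E$ is tangent display, so it has tangent fibre powers. Since $TW=TV\times_{TE}TF$, we can define its zero, sum and lift componentwise. The equational axioms then hold componentwise. The square expressing universality of the lift is the fibre product of those for $V$ and $F$ over that for $0$. It is a tangent pullback because limits commute with limits.

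A map into $W$ is linear exactly when its components are, so $W$ is a product in $\mathcal D$. Finite products in a category enriched in commutative monoids are biproducts. ∎

## 4. The proof

Write $\mathrm{pr}_V,\mathrm{pr}_F$ and $\mathrm{in}_V,\mathrm{in}_F$ for the projections and injections of $W$. For any linear $R:TE\to V$ and $H:F\to TE$, define the linear maps
$$\alpha_R=\langle R,\pi\rangle:TE\to W,\qquad \beta_H=[\iota,H]:W\to TE.$$
By Lemma 2(iii), it does not matter whether their invertibility is understood in $\mathbb X$ or in $\mathcal D$.

**Proposition 3.**

(a) *$(R,H)$ is an Ehresmann connection if and only if $\alpha_R$ and $\beta_H$ are mutually inverse.*

(b) *Each of $\mathrm{FV}(R)$ and $\mathrm{AV}(R\iota)$ is a pullback if and only if $\alpha_R$ is invertible. It is then a tangent pullback.*

(c) *$\mathrm{FH}(H)$ is a pushout if and only if $\beta_H$ is invertible. If $q$ is a submersion, the same holds for $\mathrm{AH}(\pi H)$.*

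*Proof.* (a) We have
$$\alpha_R\beta_H=R\iota+\pi H,\qquad 
\beta_H\alpha_R=\begin{pmatrix}\iota R&0\\ HR&H\pi\end{pmatrix}.$$
The four axioms say exactly that these are identities.

(b) The three cells of the following diagram are the tangent pullbacks defining $W$, $F$ and $V$.

$$
\begin{array}{ccccc}
W&\xrightarrow{\ \mathrm{pr}_V\ }&V&\xrightarrow{\ \ \iota\ \ }&TE\\
{\scriptstyle \mathrm{pr}_F}\downarrow&&\downarrow{\scriptstyle v}&&\\
F&\xrightarrow{\ \ f\ \ }&E&&\Bigg\downarrow{\scriptstyle Tq}\\
{\scriptstyle \tau}\downarrow&&\downarrow{\scriptstyle q}&&\\
TM&\xrightarrow{\ p_M\ }&M&\xrightarrow{\ z_M\ }&TM
\end{array}
$$

By pasting, the left half and the outer rectangle are tangent pullbacks. Precomposing their legs with $\alpha_R$ gives $\mathrm{FV}(R)$ and $\mathrm{AV}(R\iota)$, since $\pi\tau=Tq$. A cone is a limit exactly when its comparison map to the limit is invertible.

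(c) Consider the following diagram in $\mathcal D$.

$$
\begin{array}{ccccc}
V&\longrightarrow&0&\longrightarrow&V\\
{\scriptstyle \iota}\downarrow&&\downarrow&&\downarrow{\scriptstyle \mathrm{in}_V}\\
TE&\xrightarrow{\ \ \pi\ \ }&F&\xrightarrow{\ \mathrm{in}_F\ }&W
\end{array}
$$

The right square is a pushout. If $q$ is a submersion, so is the left square, and hence so is the rectangle. Postcomposing the legs of the right square and of the rectangle with $\beta_H$ gives $\mathrm{FH}(H)$ and $\mathrm{AH}(\pi H)$. Thus $\beta_H$ is the comparison map in both cases. ∎

Part (a) is the textbook description of a biproduct; compare [CL, Corollary 3.23].

**Proof of Theorem 1.** Let $(R,H)$ be an Ehresmann connection. If $g$ is linear and $\iota g=0$, then
$$g=(R\iota+\pi H)g=\pi(Hg).$$
This factorization through $\pi$ is unique because $H\pi=1$. So $q$ is a submersion, which proves (a). This is the usual argument, also given in [CL, Corollary 3.22].

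*The assignments are well defined.* The maps $R\iota$ and $\pi H$ are idempotents, split through $V$ and $F$. By Proposition 3, the four squares have the required universal properties. We have $R\iota\,Tq=Rvqz_M=p_Eqz_M$. The other five equations of a connection form follow at once from the Ehresmann axioms and $\iota\pi=0$.

*They are injective.* Each of $R,H$ determines the other, since $\beta_H=\alpha_R^{-1}$. Moreover $R\iota$ determines $R$ because $\iota$ is monic, and $\pi H$ determines $H$ because $\pi$ is epic.

*They are surjective.* We take the five cases in turn.

- **Full vertical $R$.** The map $\alpha_R$ is invertible and $\iota\alpha_R=\langle1,0\rangle=\mathrm{in}_V$. Thus $\mathrm{in}_V\,\alpha_R^{-1}=\iota$, so $\alpha_R^{-1}=[\iota,H]=\beta_H$ for some $H$. Apply Proposition 3(a).

- **Full horizontal $H$.** The map $\beta_H$ is invertible and $\beta_H\pi=[0,1]=\mathrm{pr}_F$. Thus $\beta_H^{-1}\mathrm{pr}_F=\pi$, so $\beta_H^{-1}=\langle R,\pi\rangle=\alpha_R$ for some $R$. Apply Proposition 3(a).

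- **Abstract vertical $\phi$.** Commutativity of $\mathrm{AV}(\phi)$ and Lemma 2(ii) give $\phi=R\iota$. By Proposition 3(b), $\alpha_R$ is invertible, so $R=\alpha_R\,\mathrm{pr}_V$ is epic. Cancelling $R$ and $\iota$ in $R\iota R\iota=R\iota$ gives $\iota R=1$. Hence $R$ is full, and the first case applies.

- **Abstract horizontal $\psi$ on a submersion.** Commutativity of $\mathrm{AH}(\psi)$ gives $\iota\psi=0$, so $\psi=\pi H$. By Proposition 3(c), $\beta_H$ is invertible, so $H=\mathrm{in}_F\,\beta_H$ is monic. The cokernel $\pi$ is epic in $\mathcal D$. Cancelling $\pi$ and $H$ in $\pi H\pi H=\pi H$ gives $H\pi=1$. Hence $H$ is full, and the second case applies.

- **A form $(\phi,\psi)$ on a submersion.** As above, $\phi=R\iota$ and $\psi=\pi H$. Cancel $\iota$ and $\pi$ in
$$\iota R\iota=\iota,\qquad \pi H\pi=\pi,\qquad \pi HR\iota=0.$$
This gives the first three Ehresmann axioms. The fourth is $\phi+\psi=1$. ∎

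**Recovering the wording of [CL].** Theorem 3.47 of [CL] starts from morphisms $R,H$ of $\mathbb X$ and puts $\phi=R\iota$ and $\psi=\pi H$. It lists conditions 1–6, adding "$q$ is a submersion" to 2–6 and "split" to 5 and 6. For a condition that mentions only one of $R,H$, the assertion is that this map is a component of an Ehresmann connection, as in [CL, Theorems 3.33, 3.39, 3.46].

Theorem 1 gives all these equivalences, with uniqueness of the other component. Linearity of $R$ and $H$ need not be assumed in 2, 5 or 6. Indeed, let $(R',H')$ be the connection that Theorem 1 supplies. Then $R\iota=R'\iota$ forces $R=R'$, and $\pi H=\pi H'$ forces $H=H'$, because $\iota R'=1$ and $H'\pi=1$.

## 5. Two complements

**The hypothesis in Theorem 1(c) is necessary.** In the tangent category of affine schemes over a field $k$, every map is tangent display [CL25, Example 2.8]. Let $q:\operatorname{Spec}k\to\mathbb A^1_k$ be the origin. Then $TE$ and $V$ are zero bundles, whereas $F\cong\mathbb A^1_k$ is not. So $(0,0)$ is a connection form and $0$ is a split abstract horizontal connection, but no $H$ satisfies $H\pi=1$.

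**Arbitrary maps.** In [CL], abstract vertical connections are also defined for maps $q$ that are not tangent display. Our proof used the display property of $q$ only to obtain the bundles $V$ and $F$ as tangent pullbacks. Under the standing convention, $F$ exists for every $q$, because $p_M$ is tangent display.

**Corollary 4.** *An abstract vertical connection $\phi$ on an arbitrary map $q$ splits if and only if $q$ has a vertical bundle. In that case $\phi=R\iota$ for a unique Ehresmann connection $(R,H)$.*

*Proof.* If $V$ exists, the proof of Theorem 1 applies unchanged.

Conversely, let $\phi=rs$ and $sr=1$ in $\mathcal D$, with $s:S\to TE$. Then $s\,Tq=s\phi\,Tq=(sp_Eq)z_M$. Suppose that $a\,Tq=bz_M$. The pair $(a,bz_M)$ is a cone for $\mathrm{AV}(\phi)$, so $a=u\phi=(ur)s$ for some $u$. This factorization through $s$ is unique because $s$ is monic, and $(ur)sp_Eq=a\,Tq\,p_M=b$. Hence $S$ is the pullback of $Tq$ along $z_M$. The same argument works after applying any $T^n$, so $S$ is a vertical bundle of $q$. ∎

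## References

[CC17] J. R. B. Cockett and G. S. H. Cruttwell, *Connections in tangent categories*, Theory Appl. Categ. 32 (2017). arXiv:1610.08774.

[CC18] J. R. B. Cockett and G. S. H. Cruttwell, *Differential bundles and fibrations for tangent categories*, Cah. Topol. Géom. Différ. Catég. 59 (2018). arXiv:1606.08379.

[CL] G. Cruttwell and M. Lanfranchi, *Ehresmann connections in tangent categories* (2026). arXiv:2606.07037.

[CL25] G. Cruttwell and M. Lanfranchi, *Pullbacks in tangent categories and tangent display maps* (2025). arXiv:2502.20699.

[LV] J.-S. P. Lemay and G. Vooys, *Important classes of morphisms and the relative cotangent sequence in tangent categories* (2025). arXiv:2506.07874.

[LW] R. B. B. Lucyshyn-Wright, *On the geometric notion of connection and its expression in tangent categories*, Theory Appl. Categ. 33 (2018). arXiv:1705.10857.
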